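# Elliptic affine spheres and the SU(2,1) Hitchin equations on the thrice-punctured sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunajski and Plansangkate characterised the elliptic affine sphere equation inside the SU(2,1) Hitchin equations by one algebraic and three differential conditions, all imposed at every point. We show that on the thrice-punctured sphere, the link of the Loftin–Yau–Zaslow "Y" vertex, two of the differential conditions are automatic for irreducible solutions. The third need only hold up to a bounded factor along one sequence at each puncture. We then classify all non-quadric elliptic affine spheres on this surface, with no growth assumption, and determine the set of their monodromies. None has the monodromy predicted by Gross and Siebert. With the cone angles ordered, exactly 66 have monodromy in SL(3,ℤ).

## 1. Introduction

### 1.1. Known results

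An elliptic affine sphere on a Riemann surface is given by a metric $e^\psi|dz|^2$ and a cubic differential $U\,dz^3$ satisfying
$$\psi_{z\bar z}+\tfrac12e^\psi+|U|^2e^{-2\psi}=0,\qquad U_{\bar z}=0. \tag{1}$$

Let $E$ be a rank 3 bundle with a Hermitian form $\eta$ of signature (2,1). Let $D=d+A$ be an SU(2,1) connection and $\Phi=Q\,d\bar z$ a Higgs field. As in [DP], $Q^*$ denotes *minus* the $\eta$-adjoint of $Q$. The Hitchin equations are
$$D_zQ=0,\qquad F_{z\bar z}+[Q,Q^*]=0. \tag{2}$$
They imply that $\nabla=D-Q^*dz+Q\,d\bar z$ is flat.

Write $E_{ij}$ for the matrix units. A solution of (1) gives a solution of (2) with $\eta=\mathrm{diag}(1,1,-1)$ and
$$A_z=\tfrac{1}{\sqrt2}e^{\psi/2}E_{12}-Ue^{-\psi}E_{23}+\tfrac12\psi_z(E_{33}-E_{22}),\qquad Q=\tfrac{1}{\sqrt2}e^{\psi/2}E_{13}. \tag{3}$$
A solution of (2) is *of affine sphere type* if it is locally gauge equivalent to (3).

The main theorem of Dunajski and Plansangkate [DP, Theorem 1.1] states that a solution of (2) can be brought to the form (3) by gauge and coordinate transformations if the following hold everywhere:

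- **(C1)** $Q^2=0$ and $\operatorname{Tr}QQ^*\neq0$;
- **(C2a)** $\operatorname{Tr}(D_zQ^*)^2=0$;
- **(C2b)** $\operatorname{Tr}\big((D_zQ^*)^2(D_{\bar z}Q)^2\big)\ne0$;
- **(C3)** $R=1$, where
$$R=\frac{\operatorname{Tr}\big[(Q^*Q)^2(D_zQ^*)(D_{\bar z}Q)-Q^*Q(D_zQ^*)QQ^*(D_{\bar z}Q)\big]}{\operatorname{Tr}(QQ^*)^4}.$$

A sign must be specified in (C1). The constant solution $\eta=\mathrm{diag}(1,-1,1)$, $A_z=E_{12}+E_{23}$, $Q=E_{13}$ satisfies all four conditions. It has $\operatorname{Tr}QQ^*=-1$, whereas (3) has $\operatorname{Tr}QQ^*>0$. We therefore use the signs that hold for (3):

- **(C1⁺)** $Q^2=0$, $\operatorname{Tr}QQ^*>0$, and $\eta$ is positive on $\operatorname{im}Q$.

The surface that motivates [DP] is
$$\Sigma=\mathbb{CP}^1\setminus\{p_1,p_2,p_3\},\qquad (p_1,p_2,p_3)=(0,1,\infty).$$
By Baues and Cortés [BC], a solution of (1) on $\Sigma$ gives an affine structure and a conical Monge–Ampère metric on $B=\Sigma\times\mathbb R_+$, which is $\mathbb R^3$ minus a "Y". Hence it gives a semi-flat Calabi–Yau metric on $TB$. The fibres can be compactified to tori when the monodromy is conjugate into SL(3,ℤ).

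Loftin, Yau and Zaslow [LYZ] constructed solutions for small $U$ with three double poles. They left open what the monodromy is, and whether it is the one predicted by Gross–Siebert and Haase–Zharkov. This problem, or that of integrality, is recorded as open in [DP], [LM] and [HOP]. Heller, Ouyang and Pedit [HOP] obtained integral monodromy for *hyperbolic* affine spheres, whose Monge–Ampère metrics are not cones. They set the elliptic case aside because SU(2,1) is non-compact. I know of no later improvement of the characterisation in [DP], and of no solution to the elliptic monodromy problem.

### 1.2. New results

The first result is a modest local sharpening of [DP], which allows zeros of $U$, together with the tool used for everything else.

**Theorem 1.** *On any Riemann surface:*

*(a) A solution of (2) is of affine sphere type if and only if it satisfies (C1⁺), (C2a) and (C3).*

*(b) For every solution satisfying (C1⁺), $\nabla$ is also the flat connection of a solution of the Hitchin equations for the compact group SU(3), with nilpotent Higgs field.*

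The main theorem removes the pointwise differential hypotheses. We call $A$ *irreducible* if $E$ has no proper non-zero $D$-parallel subbundle. For (3) this means $U\not\equiv0$.

**Theorem 2.** *Let $(A,\Phi)$ be any smooth solution of (2) on $\Sigma$ that satisfies (C1⁺), with $A$ irreducible.*

*(a) Conditions (C2a) and (C2b) hold everywhere.*

*(b) The solution is of affine sphere type if and only if each puncture is the limit of a sequence along which $R$ stays in a compact subset of $(0,\infty)$.*

Next we find all these solutions. Let $r$ be the modulus of a local coordinate centred at a puncture. Put
$$U_0=\frac1{z^2(z-1)^2},\qquad \mathcal B=\{\beta\in(0,\tfrac12]^3:\ \beta_1+\beta_2+\beta_3>1\}.$$

**Theorem 3.** *Let $(\psi,U)$ be any smooth solution of (1) on $\Sigma$ with $U\not\equiv0$. Then its area $\rho=\int e^\psi$ is finite, and there are $\beta\in\mathcal B$ and $\tau\in\mathbb C^*$ with*
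$$e^\psi=r^{2\beta_i-2+o(1)}\ \text{ at }p_i,\qquad U=\tau\rho^2U_0 .$$
*The map $(\psi,U)\mapsto(\beta,\tau)$ is a bijection onto $\mathcal B\times\mathbb C^*$.*

Let $M_1,M_2,M_3$, with $M_1M_2M_3=1$, be the monodromies of $\nabla$ around the punctures. Define constants
$$t_i=1+2\cos2\pi\beta_i,\qquad k=1-\sum t_i,\qquad \ell=\prod(1+t_i),\qquad n=\prod(3-t_i),$$
and $\sigma_\pm=4k\pm4\sqrt\ell$. Define trace coordinates
$$\sigma=2(t_1t_2+k+2)-\operatorname{tr}M_1M_2^{-1}-\operatorname{tr}M_1^{-1}M_2,$$
$$\delta=\operatorname{tr}M_1M_2^{-1}-\operatorname{tr}M_1^{-1}M_2,\qquad w=\operatorname{tr}M_1M_2M_1^{-1}M_2^{-1}-\operatorname{tr}M_2M_1M_2^{-1}M_1^{-1},$$
and the polynomial
$$\mathcal D(\sigma,\delta)=\tfrac1{16}\big(\sigma(4k-\sigma)+\delta^2\big)^2-\ell\sigma^2-(n-4\sigma)\delta^2 .$$

**Theorem 4.** *Fix $\beta\in\mathcal B$. For every $\tau\in\mathbb C^*$ the monodromy is an irreducible representation in SL(3,ℝ), and $M_i$ has eigenvalues $1,e^{\pm2\pi i\beta_i}$. The triple $(\sigma,\delta,w)$ determines it up to conjugacy. The map $\tau\mapsto(\sigma,\delta,w)$ is a homeomorphism from $\mathbb C^*$ onto*
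$$\mathcal S_\beta=\{(\sigma,\delta,w)\in\mathbb R^3:\ w^2=\mathcal D(\sigma,\delta),\ \ 0<\sigma<\sigma_-,\ \ \delta^4\le16\,\mathcal D(\sigma,0)\}.$$

The Gross–Siebert vertices have unipotent $M_i$, whereas here $\operatorname{tr}M_i<3$. So no solution in Theorem 3, and in particular none of those in [LYZ], has the predicted monodromy. Integral monodromy nevertheless occurs.

**Theorem 5.** *Exactly 66 solutions in Theorem 3 with $\beta_1\ge\beta_2\ge\beta_3$ have monodromy conjugate into SL(3,ℤ). They are distributed as follows.*

| $(\beta_1^{-1},\beta_2^{-1},\beta_3^{-1})$ | (2,2,2) | (2,2,3) | (2,2,4) | (2,2,6) | (2,3,3) | (2,3,4) |
|---|---|---|---|---|---|---|
| number of $\tau$ | 24 | 18 | 12 | 2 | 8 | 2 |

Each of these gives a semi-flat Calabi–Yau threefold fibred by special Lagrangian tori over a conical Y vertex. Solutions are counted as pairs $(\psi,U)$, without dividing by symmetries.

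**Sources of the methods.** Theorem 1(b) is a variant of Uhlenbeck's addition of a uniton [Uh]. The Bochner arguments and the use of Ahlfors' lemma follow Simpson [Si] and Corlette [Co]. Proposition 9 adapts the classical uniqueness of the bundle underlying an oper. The variational argument is in the spirit of Troyanov [Tr]. The use of Lawton's trace coordinates follows [HOP].

## 2. Local structure: proof of Theorem 1

Assume (C1⁺). Then $Q$ has rank one. The lines $L_2=\operatorname{im}Q$ and $L_3=\operatorname{im}Q^*$ are orthogonal because $Q^2=0$. They have opposite signs because $\operatorname{Tr}QQ^*>0$. With $L_1=(L_2\oplus L_3)^\perp$, we obtain a splitting $E=L_1\oplus L_2\oplus L_3$ with signs $(+,+,-)$.

The equation $D_zQ=0$ implies that $D_z$ preserves $L_2$ and $\ker Q=L_1\oplus L_2$. So in an adapted unitary frame, $Q=qE_{23}$, $Q^*=\bar qE_{32}$, and
$$D_z=D^0_z+aE_{21}+bE_{13}+mE_{23},\qquad D_{\bar z}=D^0_{\bar z}-\bar aE_{12}+\bar bE_{31}+\bar mE_{32},$$
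where $D^0$ is diagonal. The first equation of (2) and the off-diagonal part of the second read
$$D^0_{\bar z}\bar q=0,\qquad D^0_{\bar z}m=0,\qquad D^0_{\bar z}a=m\bar b,\qquad D^0_{\bar z}b=m\bar a. \tag{4}$$

Put $X=|a|^2$, $Y=|q|^2$ and $Z=|b|^2$. These transform like conformal metrics. For some function $\nu$,
$$D_zQ^*=\bar q\big(bE_{12}-aE_{31}+m(E_{22}-E_{33})\big)+\nu E_{32},$$
and $D_{\bar z}Q=(D_zQ^*)^*$. Multiplying out gives
$$\operatorname{Tr}(D_zQ^*)^2=2(\bar qm)^2,\qquad R=\frac{X-|m|^2}{Y}. \tag{5}$$
When $m=0$, the trace in (C2b) equals $-XY^2Z$.

**Proof of (b).** Let $h$ be the positive definite metric obtained by reversing the sign of $\eta$ on $L_3$. Write $\dagger$ for the $h$-adjoint. Set
$$\theta=bE_{13}+mE_{23},\qquad D'_z=D^0_z+aE_{21}-\bar qE_{32},\qquad D'_{\bar z}=D^0_{\bar z}-\bar aE_{12}+qE_{23}.$$
Then $D'$ is $h$-unitary, $\theta^2=0$, and $\nabla=D'+\theta\,dz+\theta^\dagger d\bar z$. We have
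$$D'_{\bar z}\theta=(D^0_{\bar z}b-\bar am)E_{13}+(D^0_{\bar z}m)E_{23},$$
which vanishes by (4). Flatness of $\nabla$ then gives the SU(3) Hitchin equations
$$D'_{\bar z}\theta=0,\qquad F'_{z\bar z}+[\theta,\theta^\dagger]=0. \tag{6}$$

**A normal form.** Suppose $m\equiv0$. By (4), $V=-\bar qab$ is a holomorphic cubic differential, and $|V|^2=XYZ$.

Suppose also that $a$ has no zeros. Choose local $D^0$-holomorphic frames $e_i$ of $L_i$, of determinant one, such that $aE_{21}$ sends $e_1$ to $e_2$ and $-Q^*$ sends $e_2$ to $e_3$. In this frame $h=\mathrm{diag}(h_1,h_2,h_3)$, where
$$h_2/h_1=X,\qquad h_3/h_2=Y,\qquad h_1h_2h_3=1.$$
Moreover $Q=-YE_{23}$, and
$$D'_z=\partial_z+h^{-1}\partial_zh+E_{21}+E_{32},\qquad D'_{\bar z}=\partial_{\bar z}-XE_{12}-YE_{23},\qquad\theta=VE_{13}. \tag{7}$$
The remaining equations form the Toda system (compare [DP, §5])
$$(\log X)_{z\bar z}=Y-2X-Z,\qquad(\log Y)_{z\bar z}=X-2Y-Z,\qquad Z=\frac{|V|^2}{XY}. \tag{8}$$

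A *Toda triple* is a solution $(X,Y,V)$ of (8) with $X,Y>0$ and $V$ holomorphic. Conversely, these formulas associate to every Toda triple a solution of (2) on $K\oplus\mathcal O\oplus K^{-1}$ satisfying (C1⁺), with $m=0$. Here $K$ is the canonical bundle.

**Proof of (a).** After exchanging its first two basis vectors, (3) has the form above with $m=0$, $X=Y=\frac12e^\psi$ and $V=U/2$. So it satisfies (C1⁺), (C2a) and (C3).

Conversely, these conditions and (5) give $m=0$ and $X=Y>0$. Then (8) is (1) for $e^\psi=2X$ and $U=2V$. Since $(X,Y,V)$ determines the normal form, the solution is locally gauge equivalent to (3). ∎

## 3. Behaviour at the punctures

For any unitary solution of (6), and any section $s$ with $D'_{\bar z}s=0$ and $\theta s=0$, we have
$$(|s|^2)_{z\bar z}=|D'_zs|^2+|\theta^\dagger s|^2,\qquad(\log|s|^2)_{z\bar z}=\frac{|(D'_zs)^\perp|^2+|\theta^\dagger s|^2}{|s|^2}. \tag{9}$$
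Here $\perp$ denotes the component orthogonal to $s$. These follow from $\partial_z|s|^2=\langle D'_zs,s\rangle$ and $D'_{\bar z}D'_zs=[\theta,\theta^\dagger]s$.

We also use the following consequence of the mean value inequality on discs of radius $r/2$:

**(M)** A non-negative integrable subharmonic function on a punctured disc is $o(r^{-2})$.

**Lemma 6.** *Under the hypotheses of Theorem 2, $m\equiv0$ and $V$ is a non-zero constant multiple of $U_0$. Moreover $X,Y,Z$ are integrable, and $r^2Z\to0$ at the punctures.*

*Proof.* We have $\theta\not\equiv0$, since otherwise $L_3$ is $D$-parallel. Apply (9) to $s=\theta$ in $\operatorname{End}E$. Since $\theta$ is nilpotent of rank at most one, $|[\theta^\dagger,\theta]|^2=2|\theta|^4$. Also
$$D'_z\theta=(D^0_zb)E_{13}+(D^0_zm+ab)E_{23}+\bar q\,(bE_{12}+mE_{22}-mE_{33}).$$
The last term is orthogonal to $E_{13}$ and $E_{23}$, and its squared norm is at least $Y|\theta|^2$. So, away from the isolated zeros of $\theta$,
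$$(\log|\theta|^2)_{z\bar z}\ge2|\theta|^2+Y. \tag{10}$$

Thus $|\theta|^2|dz|^2$ has curvature at most $-4$. By Ahlfors' lemma [Ah] it is bounded by the complete metric of curvature $-4$ on a punctured disc, so
$$|\theta|^2\le \frac{C}{r^2\log^2r}.$$
Hence $\log(r^2|\theta|^2)$ is subharmonic and bounded above, and it extends subharmonically across the puncture. Its Laplacian therefore has finite mass near the puncture. By (10), $Y$ and $|\theta|^2=Z+|m|^2$ are integrable.

By (4), $\bar qm\,dz^2$ is a holomorphic quadratic differential, and it is integrable. By (M) it has at most simple poles at the three punctures. Since $\deg K^2=-4$, it vanishes. So $m\equiv0$.

Now the left side of (10) equals $2Z+X+Y$, so $X$ is integrable too. The sections $a$ and $b$ are holomorphic. Neither vanishes identically, since otherwise $L_2$ or $L_3$ would be parallel. Hence $V\not\equiv0$.

Finally, $|V|^{2/3}\le(X+Y+Z)/3$, so by (M) the differential $V$ has at most double poles. Since $\deg K^3=-6$, it is a multiple of $U_0$. ∎

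As $U_0$ has no zeros on $\Sigma$, **this proves Theorem 2(a)**.

Lemma 6 applies to every Toda triple on $\Sigma$ with $V\not\equiv0$. Indeed, the curvature $-[Q,Q^*]$ has distinct eigenvalues with eigenlines $L_i$. A parallel subbundle is therefore a sum of some of the $L_i$, and $a,b\not\equiv0$ forces irreducibility.

**Lemma 7.** *Let $(X,Y,V)$ be a Toda triple on $\Sigma$ with $V\not\equiv0$. At each puncture there are exponents $\beta,\beta'>0$ with $\beta+\beta'\le1$ such that*
$$X=r^{2\beta-2+o(1)},\qquad Y=r^{2\beta'-2+o(1)},\qquad\frac1{2\pi}\int_0^{2\pi}r\,\partial_r\log X\,d\vartheta\to2\beta-2 .$$

*Proof.* Work on a coordinate disc of radius less than $\frac12$, and put
$$Gf(z)=\frac1{2\pi}\int\log\frac1{|z-\zeta|}\,f(\zeta)\,d^2\zeta .$$
Then $Gf\ge0$ for $f\ge0$. By Brezis and Merle [BM], if $f\in L^1$ then $e^{|Gf|}\in L^p$ for every finite $p$.

Take $f=-\Delta\log X=4(2X-Y+Z)$, which is integrable. Then $H=\log X-Gf$ is harmonic on the punctured disc. The function $e^{H/2}=X^{1/2}e^{-Gf/2}$ is integrable and subharmonic. So $H\le4\log(1/r)+C$ by (M), and Bôcher's theorem gives
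$$\log X=(2\beta-2)\log r+4G(2X-Y+Z)+(\text{harmonic on the disc}) \tag{11}$$
for some real $\beta$. This implies the statement about the circle integrals. The analogous formula for $Y$ defines $\beta'$.

By (11) and Hölder's inequality, $r^{2\beta-2}\in L^t$ for all $0<t<1$. So $\beta\ge0$. If $\beta>0$, then $X\in L^p$ for some $p>1$, and so $GX$ is bounded. The same holds for $\beta'$ and $Y$.

If $\beta=0<\beta'$, then (11) gives $X\ge cr^{-2}$, contradicting integrability. The case $\beta'=0<\beta$ is symmetric. If both vanish, adding the two formulas gives $XY\ge cr^{-4}$, so $X+Y$ is not integrable. Thus $\beta,\beta'>0$, and $GX$ and $GY$ are bounded.

It remains to check that $GZ=o(\log(1/r))$. The region $|\zeta-z|<r/2$ contributes $o(\log(1/r))$ because $Z=o(r^{-2})$. On the rest of the disc, the kernel divided by $\log(1/r)$ is bounded and tends to zero pointwise, so dominated convergence applies.

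Finally, $V$ has a double pole, so $Z=r^{-2\beta-2\beta'+o(1)}$. Integrability forces $\beta+\beta'\le1$. ∎

## 4. Uniqueness and the proof of Theorem 2(b)

**Lemma 8.** *Consider a unitary solution of (6) on $\Sigma$, of any rank.*

*(i) Suppose $D'_{\bar z}s=0$, $\theta s=0$, and $|s|=O(r^{-\varepsilon})$ at the punctures for every $\varepsilon>0$. Then $D's=0$ and $\theta^\dagger s=0$.*

*(ii) Suppose $\theta$ is nilpotent and square integrable. Then $\theta$ and $\theta^\dagger$ vanish on every $\nabla$-invariant line subbundle.*

*Proof.* (i) We may assume $s\not\equiv0$. By (9), $\log|s|^2$ is subharmonic. The growth bound and the maximum principle show that it is bounded above near the punctures. So it extends subharmonically to $\mathbb{CP}^1$ and is constant. The first identity in (9) gives the claim.

(ii) Let $s$ be a local non-zero flat section of the subbundle, and put $v=\log|s|^2$. The form $dv$ is globally defined. From $D'_zs=-\theta s$ and $D'_{\bar z}s=-\theta^\dagger s$ we get
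$$v_z=-\frac{2\langle\theta s,s\rangle}{|s|^2},\qquad v_{z\bar z}=\frac{2|(\theta s)^\perp|^2+2|(\theta^\dagger s)^\perp|^2}{|s|^2}\ge0 .$$
In particular $dv\in L^2$. Take logarithmic cut-off functions $\varphi_j\in C_c^\infty(\Sigma)$ with $0\le\varphi_j\to1$ and $\|d\varphi_j\|_2\to0$. Then $\int\varphi_j\Delta v\to0$, so $\Delta v=0$. Thus $s$ is an eigenvector of the nilpotent maps $\theta$ and $\theta^\dagger$, and both kill it. ∎

We will apply this to $\operatorname{Hom}(E,\tilde E)$ for two solutions, with Higgs field $g\mapsto\tilde\theta g-g\theta$. We need one further observation.

**(R)** *Let two Toda triples have nowhere vanishing $V$ and $\tilde V$. If a $D'$-parallel isomorphism $g$ between their bundles (7) intertwines both $\theta$ and $\theta^\dagger$, then the triples are equal.*

Indeed, $g$ preserves $L_1=\operatorname{im}\theta$, $L_3=\operatorname{im}\theta^\dagger$ and $L_2=\ker\theta\cap\ker\theta^\dagger$, so it is diagonal. By the off-diagonal part of $D'_zg=0$, it commutes with $E_{21}+E_{32}$, so it is scalar. The other off-diagonal entries of (7) then agree.

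**Proposition 9.** *Let $(X,Y,V)$ and $(\tilde X,\tilde Y,\tilde V)$ be Toda triples on $\Sigma$ with $V,\tilde V\not\equiv0$. Suppose that at each $p_i$ the four densities $X,Y,\tilde X,\tilde Y$ have the same exponent $\beta_i$, and that*
$$\frac{V}{\int X\int Y}=\frac{\tilde V}{\int\tilde X\int\tilde Y}.$$
*Then the triples are equal.*

*Proof.* We construct an isomorphism of the form
$$g=\begin{pmatrix}g_1&s_1&s_3\\0&1&s_2\\0&0&g_3\end{pmatrix},\qquad g_1=\frac{\int\tilde X}{\int X},\qquad g_3=\frac{\int Y}{\int\tilde Y},$$
where $s_1,s_2$ are sections of $K$ and $s_3$ is a section of $K^2$. The hypothesis says that $g_1V=\tilde Vg_3$, that is, $\tilde\theta g=g\theta$. By (7), $D'_{\bar z}g=0$ is equivalent to
$$\partial_{\bar z}s_1=\tilde X-g_1X,\qquad\partial_{\bar z}s_2=g_3\tilde Y-Y,\qquad\partial_{\bar z}s_3=\tilde Xs_2-Ys_1. \tag{12}$$

Near a puncture write $\beta=\beta_i$. By Lemma 7, $0<\beta\le\frac12$. Below, $\varepsilon>0$ is arbitrarily small. We use the elementary fact that the Cauchy transform of a function that is $O(r^{-\gamma})$, with $1<\gamma<2$, is $O(r^{1-\gamma})$.

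The first two right-hand sides in (12) are $O(r^{2\beta-2-\varepsilon})$ and have integral zero. By Serre duality these equations are solvable on $\mathbb{CP}^1$, and
$$s_1,s_2=O(r^{2\beta-1-\varepsilon}).$$

Regard the third equation as an equation in the bundle $K^2(p_1+p_2+p_3)\cong\mathcal O(-1)$. In the local frame $dz^2/z$, its right-hand side is $O(r^{4\beta-2-\varepsilon})$, hence $O(r^{2\beta-2-\varepsilon})$. Since $H^1(\mathcal O(-1))=0$, it is solvable, and
$$s_3=O(r^{2\beta-2-\varepsilon}).$$

For both triples, $h_1=r^{2-2\beta+o(1)}$, $h_2=r^{o(1)}$ and $h_3=r^{2\beta-2+o(1)}$. Therefore
$$|g|^2=\sum|g_{ij}|^2\,\tilde h_i/h_j=O(r^{-\varepsilon})\quad\text{for every }\varepsilon>0.$$
Lemma 8(i) and (R) finish the proof. ∎

**Proof of Theorem 2(b).** A solution of affine sphere type has $R\equiv1$, so the condition is necessary.

Conversely, Lemma 6 gives a Toda triple $(X,Y,V)$. By (5) and Lemma 7,
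$$R=X/Y=r^{2\beta-2\beta'+o(1)}.$$
The hypothesis forces $\beta=\beta'$ at each puncture. Since $(Y,X,V)$ is also a Toda triple, Proposition 9 gives $X=Y$. So (C3) holds, and Theorem 1(a) applies. ∎

## 5. Existence: proof of Theorem 3

Let $(\psi,U)$ solve (1) on $\Sigma$ with $U\not\equiv0$. Apply Lemmas 6 and 7 with $X=Y=\frac12e^\psi$. They give finite area, exponents $\beta_i\in(0,\frac12]$, and the constant $\tau$. Green's formula and the circle integrals in Lemma 7 give
$$\kappa:=2\pi\Big(\sum\beta_i-1\Big)=\rho+2\int|U|^2e^{-2\psi}>0 .$$
So $\beta\in\mathcal B$. Injectivity is Proposition 9.

For surjectivity, fix $\beta\in\mathcal B$ and $\tau\in\mathbb C^*$. Constants $C$ below do not depend on $\tau$. Put
$$\mu=\frac1{\pi(1+|z|^2)^2},\qquad e^{\psi_0}=|z|^{2\beta_1-2}|z-1|^{2\beta_2-2}(1+|z|^2)^{1-\sum\beta_i}.$$
Then $e^{\psi_0}$ has exponent $\beta_i$ at $p_i$, and $-\Delta\psi_0=2\kappa\mu$ on $\Sigma$.

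On $\mathcal H=\{u\in H^1(\mathbb{CP}^1):\int u\mu=0\}$ define
$$\alpha_1(u)=\log\int e^{\psi_0+u},\qquad\alpha_2(u)=\log\int|U_0|^2e^{-2\psi_0-2u},\qquad s(u)=2\alpha_1+\alpha_2,$$
allowing $\alpha_2=+\infty$. Hölder's inequality gives $s(u)\ge s_0:=3\log\int|U_0|^{2/3}$.

Let $\rho_\tau(s)\in(0,\kappa)$ be the positive root of
$$\rho+2|\tau|^2e^s\rho^2=\kappa. \tag{13}$$
Put $\mathcal F_\tau(s)=\int_{s_0}^s(\kappa-\rho_\tau(t))\,dt$. For $s\ge s_0$ this is increasing in $s$ and in $|\tau|$. It tends to infinity with $s$, and $0\le\mathcal F_\tau(s)\le\kappa(s-s_0)$. We minimise
$$J_\tau(u)=\tfrac12\|du\|_2^2-2\kappa\,\alpha_1(u)+\mathcal F_\tau(s(u)).$$

**Coercivity.** The Moser–Trudinger–Onofri inequality [On] states that $\log\int e^u\mu\le\frac1{16\pi}\|du\|_2^2$ on $\mathcal H$. Let $p=3/(2\min\beta_i)$, with conjugate exponent $p'$. Then $e^{\psi_0}/\mu\in L^{p'}(\mu)$, so
$$\alpha_1(u)\le\frac p{16\pi}\|du\|_2^2+C.$$
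Since every $\beta_i\le\frac12$, we have $\kappa\le2\pi\min\beta_i$. Hence
$$J_\tau(u)\ge\tfrac18\|du\|_2^2+\mathcal F_\tau(s(u))-C .$$

**A minimiser.** Take $u_*\in\mathcal H$, smooth on $\Sigma$ and equal to $\log\log(1/r)$ near the punctures. Since $|U_0|^2e^{-2\psi_0}=O(r^{-2})$, the value $s(u_*)$ is finite. So $\inf J_\tau\le C$.

If $u_j\rightharpoonup u$ in $\mathcal H$, then $e^{u_j}\to e^u$ in every $L^t(\mu)$ with $t<\infty$. So $\alpha_1$ is weakly continuous. By Fatou's lemma, $\alpha_2$ is weakly lower semicontinuous. Thus a minimiser $u_\tau$ exists, and
$$\|du_\tau\|_2\le C,\qquad\mathcal F_\tau(s(u_\tau))\le C. \tag{14}$$

**The equation.** For $u=u_\tau$ put
$$\rho=\rho_\tau(s(u)),\qquad\lambda=\rho e^{-\alpha_1(u)},\qquad c=\tau\rho e^{\alpha_1(u)}.$$
Varying $u$ by smooth functions and using (13) gives
$$-\Delta u+2\kappa\mu=2\lambda e^{\psi_0+u}+4|c|^2|U_0|^2e^{-2\psi_0-2u}. \tag{15}$$
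The right-hand side lies in $L^t_{\rm loc}(\Sigma)$ for every finite $t$, so $u$ is smooth on $\Sigma$.

Equation (15) says that $\psi=\psi_0+u+\log\lambda$ and $U=c\lambda U_0=\tau\rho^2U_0$ solve (1). The area is $\rho$. Since $e^{tu}$ is $\mu$-integrable for every real $t$, the exponents of $e^\psi$ given by Lemma 7 must be the $\beta_i$. ∎

## 6. Monodromy: proof of Theorem 4

For a solution of (1), the flat connection in the unitary frame obtained from (7) is
$$\begin{aligned}\nabla_z&=\partial_z+\tfrac12\psi_z(E_{33}-E_{11})+\tfrac1{\sqrt2}e^{\psi/2}(E_{21}+E_{32})+Ue^{-\psi}E_{13},\\ \nabla_{\bar z}&=\partial_{\bar z}-\tfrac12\psi_{\bar z}(E_{33}-E_{11})-\tfrac1{\sqrt2}e^{\psi/2}(E_{12}+E_{23})+\bar Ue^{-\psi}E_{31}.\end{aligned} \tag{16}$$
It is trace-free and preserves the real structure $(v_1,v_2,v_3)\mapsto(-\bar v_3,\bar v_2,-\bar v_1)$. So its monodromy lies in SL(3,ℝ).

The middle components $f$ of its flat sections are exactly the solutions of the structure equations of the affine sphere:
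$$f_{zz}=\psi_zf_z+Ue^{-\psi}f_{\bar z},\qquad f_{\bar z\bar z}=\psi_{\bar z}f_{\bar z}+\bar Ue^{-\psi}f_z,\qquad f_{z\bar z}=-\tfrac12e^\psi f.$$
Thus this is the monodromy of the affine coordinates on the cone $B$, as considered in [LYZ].

### Step 1. Local monodromy

Restrict (16) to a circle of radius $r$ about $p_i$. The off-diagonal coefficients of $d\vartheta$ are $O(r\sqrt X+r\sqrt Z)$, which tends to zero. The diagonal part is $\frac i2\,r\,\partial_r\psi\,(E_{33}-E_{11})\,d\vartheta$, which is skew-Hermitian.

By Lemma 7, the holonomy therefore converges to a diagonal matrix with entries $1,e^{\pm2\pi i\beta_i}$. Its characteristic polynomial does not depend on $r$, so these are the eigenvalues of $M_i$. In particular $\operatorname{tr}M_i^{\pm1}=t_i$.

### Step 2. The trace relation

We use the following result of Lawton [La, §4]. The character of a pair $M_1,M_2\in\mathrm{SL}(3,\mathbb C)$ is determined by the eight traces of
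$$M_1^{\pm1},\quad M_2^{\pm1},\quad(M_1M_2)^{\pm1},\quad(M_1M_2^{-1})^{\pm1},$$
together with the trace of the commutator. The traces of the commutator and its inverse have sum $\mathcal P$ and product $\mathcal Q$, where $\mathcal P,\mathcal Q$ are explicit polynomials in the eight traces.

In our case let $e_j$ be the elementary symmetric functions of the $t_i$, and put
$$f=e_2+e_3,\qquad\xi=\operatorname{tr}M_1M_2^{-1}-t_1t_2,\qquad\xi'=\operatorname{tr}M_1^{-1}M_2-t_1t_2.$$
Lawton's polynomials specialise to
$$\begin{aligned}\mathcal P={}&\xi\xi'+e_1^2-2f-3,\\ \mathcal Q={}&\xi^3+\xi'^3+e_2(\xi-\xi')^2+(e_1^2-6)\xi\xi'+(e_1-3)f(\xi+\xi')\\&+f^2+(12-6e_1)f+2e_1^3-6e_1^2+9.\end{aligned}$$
Substituting $\xi,\xi'=3-e_1-\frac12(\sigma\mp\delta)$ gives
$$w^2=\mathcal P^2-4\mathcal Q=\mathcal D(\sigma,\delta).$$
So $\chi(\tau):=(\sigma,\delta,w)$ lies on this surface and determines the character.

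Note that $16\mathcal D$ is a monic quadratic in $\delta^2$, and
$$16\,\mathcal D(\sigma,0)=\sigma^2(\sigma-\sigma_-)(\sigma-\sigma_+). \tag{17}$$
Put $c_i=\cos\pi\beta_i$ and $\Theta=\frac\pi2\sum\beta_i\in(\frac\pi2,\frac{3\pi}4]$. Since $0<\Theta-\pi\beta_i<\frac\pi2$,
$$\sigma_-=16\Big(1-\sum c_i^2-2c_1c_2c_3\Big)=-64\cos\Theta\prod\cos(\Theta-\pi\beta_i)>0 .$$

### Step 3. Irreducibility and injectivity

By Lemma 8(ii), an invariant line subbundle would equal $\ker\theta\cap\ker\theta^\dagger=L_2$. But $L_2$ is not invariant under (16). The same argument on the dual bundle excludes invariant planes. So the monodromy is irreducible over $\mathbb C$, and is determined by its character.

If $\chi(\tau)=\chi(\tilde\tau)$, there is therefore a flat isomorphism $g:E\to\tilde E$. The Higgs field of $\operatorname{Hom}(E,\tilde E)$ is nilpotent and square integrable. By Lemma 8(ii), $g$ intertwines $\theta$ and $\theta^\dagger$, so it is $D'$-parallel. By (R), $\tau=\tilde\tau$.

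The same argument shows that $\chi(\tau)$ is not the character of a unitary representation. Otherwise we could take $\tilde E$ flat and unitary, with $\tilde\theta=0$, and conclude that $\theta=0$.

### Step 4. Continuous extension to the sphere

Let $\tau_j\to\tau\in\mathbb C\cup\{\infty\}$, and use the notation of Section 5. By (14), the $u_j$ are bounded in $\mathcal H$. By (13) and $s\ge s_0$, both $\rho_j$ and $|\tau_j|\rho_j$ are bounded.

After passing to a subsequence, $u_j\rightharpoonup u$, and $\rho_j,\lambda_j,c_j$ converge to finite limits $\rho,\lambda,c$. Elliptic estimates for (15) give $u_j\to u$ in $C^\infty_{\rm loc}(\Sigma)$. We have
$$e^{\psi_j}=\lambda_je^{\psi_0+u_j},\qquad U_je^{-\psi_j}=c_jU_0e^{-\psi_0-u_j}.$$
So the connections (16) converge locally, and their monodromies converge. The limit still has $\operatorname{tr}M_i^{\pm1}=t_i$. There are three cases.

*Case $\tau\in\mathbb C^*$.* By (14), $s(u_j)$ is bounded, so $\rho>0$ and $\lambda>0$. The limit solves (1), with area $\rho$ and $U=\tau\rho^2U_0$. It has exponents $\beta$ because $u\in H^1$. By uniqueness it is the solution with parameter $\tau$. So $\chi$ is continuous on $\mathbb C^*$.

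*Case $\tau=\infty$.* Then $\rho=\lambda=0$, and the limit representation is the sum of a trivial line and a representation in $\mathrm{SL}_2$. The $\mathrm{SL}_2$ trace identity gives
$$\operatorname{tr}M_1M_2^{-1}=\operatorname{tr}M_1^{-1}M_2=1+(t_1-1)(t_2-1)-(t_3-1).$$
Also $w=0$. Hence $\chi(\tau_j)\to(0,0,0)$.

*Case $\tau=0$.* Then $c=0$, so the limit connection is unitary and real. Its monodromy lies in SO(3), and $\delta=w=0$. Lift the $M_i$ to elements of SU(2) with product 1 and traces $y_i$. Then $y_i^2=1+t_i$ and $\operatorname{tr}M_1M_2^{-1}=(y_1y_2-y_3)^2-1$, which gives $\sigma\in\{\sigma_-,\sigma_+\}$. The cluster set of $\chi$ at $0$ is a nested intersection of compact connected sets. It is therefore connected and finite, so it is a single point.

Thus $\chi$ extends continuously to $\mathbb C\cup\{\infty\}$. The extension is injective by Step 3 and because $\sigma_\pm>0$.

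### Step 5. The image

The image $\Gamma$ is an embedded 2-sphere in $\mathbb R^3$ contained in $\{w^2=\mathcal D\}$. By the Jordan–Brouwer theorem, $\Gamma=\partial\Omega$ for a bounded domain $\Omega$.

A point with $w^2>\mathcal D$ is joined to infinity by a vertical ray that misses $\Gamma$. So it lies outside $\overline\Omega$. The surface $\{w^2=\mathcal D\}$ is nowhere dense, so $\Omega$ meets $\{w^2<\mathcal D\}$. It contains every component of that set which it meets. Such a component has the form
$$\hat O=\{w^2<\mathcal D,\ (\sigma,\delta)\in O\},$$
where $O$ is a bounded component of $\{\mathcal D>0\}\subset\mathbb R^2$.

For fixed $\sigma$, the set $\{\delta:\mathcal D>0\}$ has a bounded component only when the quadratic in $\delta^2$ has positive roots $\delta_0^2\le\delta_1^2$. That component is $|\delta|<\delta_0(\sigma)$. So every non-empty slice of $O$ has this form and contains $\delta=0$. By (17), the only bounded component of $\{\sigma:\mathcal D(\sigma,0)>0\}$ is $(0,\sigma_-)$. Hence $O$ is unique, and
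$$O=\{0<\sigma<\sigma_-,\ |\delta|<\delta_0(\sigma)\}.$$

It follows that $\hat O$ is dense in $\Omega$. No point of $\{w^2=\mathcal D\}$ lies in $\Omega$, because each is a limit of points with $w^2>\mathcal D$. So $\Omega=\hat O$ and $\Gamma=\partial\hat O$.

Finally, $\delta_0^2\delta_1^2=16\mathcal D(\sigma,0)$. So $\delta_0\to0$ at both ends of the interval. Where $\mathcal D\ge0$, the condition $|\delta|\le\delta_0$ is equivalent to $\delta^4\le16\mathcal D(\sigma,0)$. Therefore
$$\Gamma=\mathcal S_\beta\cup\{(0,0,0),(\sigma_-,0,0)\}.$$
By Step 4, the two extra points are $\chi(\infty)$ and $\chi(0)$. ∎

## 7. Integral monodromy: proof of Theorem 5

**Necessary conditions.** Integrality requires $t_i\in\mathbb Z$, that is, $\beta_i^{-1}\in\{2,3,4,6\}$. The condition $\sum\beta_i>1$ leaves the six listed triples. Each has $t_1=-1$, so $\ell=0$ and $\sigma_-=4k$.

Also $\sigma,\delta,w$ must be integers with $\sigma\equiv\delta\pmod2$. By Theorem 4 we must therefore solve
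$$0<\sigma<4k,\qquad\delta^2\le\sigma(4k-\sigma),\qquad w^2=\mathcal D=\Big(\frac{\sigma(4k-\sigma)+\delta^2}4\Big)^2-(n-4\sigma)\delta^2 .$$

For $\delta=0$, each even $\sigma$ gives two values of $w$, for a total of $4k-2$ points. The table lists all remaining pairs with $\delta>0$ and $\mathcal D\ge0$. Those for which $\mathcal D$ is a square are in bold.

| $\beta^{-1}$ | $k$ | $n$ | $(\sigma,\delta;\mathcal D)$ |
|---|---|---|---|
| (2,2,2) | 4 | 64 | (3,1;48), (5,1;152), (6,2;96), (7,1;220), **(7,3;0)**, (8,2;161), (9,1;228), (9,3;72), (10,2;160), (11,1;176), (11,3;76), (12,2;105), **(12,4;0)**, (13,1;88), **(13,3;36)**, (14,2;32), (15,1;12), **(15,3;0)** |
| (2,2,3) | 3 | 48 | (3,1;13), (5,1;53), **(6,2;4)**, (7,1;61), (8,2;17), (9,1;37), **(10,2;4)**, (11,1;5) |
| (2,2,4) | 2 | 32 | **(5,1;4)**, **(7,1;0)** |
| (2,2,6) | 1 | 16 | none |
| (2,3,3) | 2 | 36 | **(5,1;0)** |
| (2,3,4) | 1 | 24 | none |

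Allowing for the signs of $\delta$ and $w$, a bold entry gives two points if $\mathcal D=0$ and four otherwise. The totals are $14+10$, $10+8$, $6+6$, $2$, $6+2$ and $2$. Their sum is 66.

**Realisation.** An irreducible representation is determined by its character, and real representations conjugate over $\mathbb C$ are conjugate over $\mathbb R$. So it suffices to realise each point by integer matrices.

Transposing $M_1$ and $M_2$ changes only the sign of $w$. Inverting both fixes $\sigma$ and changes the sign of $\delta$. So one pair is needed for each $(\sigma,|\delta|)$.

For $\delta=0$ we use reflection groups in Vinberg's form. For $j\in\mathbb Z$ put
$$C=\begin{pmatrix}2&1&t_2+1\\t_3+1&2&j\\1&0&2\end{pmatrix},\qquad R_i=1-E_{ii}C,$$
and take $(M_1,M_2,M_3)=(R_2R_3,\,R_3R_1,\,R_1R_2)$. Then $\operatorname{tr}M_i^{\pm1}=t_i$ and
$$\operatorname{tr}M_1M_2^{-1}=\operatorname{tr}M_1^{-1}M_2=t_3-j.$$
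So every even $\sigma$ occurs.

For $\delta\ne0$ and $t_1=t_2=-1$, take
$$M_1=\begin{pmatrix}1&x_1&x_2\\0&-1&x_3\\0&0&-1\end{pmatrix},\qquad M_2=\begin{pmatrix}-1&0&0\\1&-1&0\\x_4&1&1\end{pmatrix}.$$
Their traces are
$$\begin{aligned}\operatorname{tr}M_1M_2&=-1+x_1+x_3+x_2x_4,\\ \operatorname{tr}(M_1M_2)^{-1}&=-1-x_1-x_3+(x_2+x_1x_3)(x_4+1),\\ \operatorname{tr}M_1M_2^{-1}&=-1-x_1+x_3+x_2(x_4+1),\\ \operatorname{tr}M_1^{-1}M_2&=-1+x_1-x_3+(x_2+x_1x_3)x_4 .\end{aligned}$$
The following values realise eight of the nine bold entries.

| $\beta^{-1}$ | $(\sigma,\lvert\delta\rvert)$ | $(x_1,x_2,x_3,x_4)$ |
|---|---|---|
| (2,2,2) | (7,3) | (−3, 0, 3, −1) |
| (2,2,2) | (12,4) | (−2, 0, 2, −1) |
| (2,2,2) | (13,3) | (−1, 1, 3, −2) |
| (2,2,2) | (15,3) | (−1, 0, 1, −1) |
| (2,2,3) | (6,2) | (3, 8, −2, 0) |
| (2,2,3) | (10,2) | (2, 4, −1, 0) |
| (2,2,4) | (5,1) | (3, 7, −1, 0) |
| (2,2,4) | (7,1) | (1, 2, −1, 1) |

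For the last entry, of type (2,3,3), take $M_1$ with $(x_1,x_2,x_3)=(1,1,-1)$ and $M_2=E_{21}+E_{32}+E_{13}$. Then $\operatorname{tr}(M_1M_2)^{\pm1}=0$, $\operatorname{tr}M_1M_2^{-1}=1$ and $\operatorname{tr}M_1^{-1}M_2=2$. So $(\sigma,|\delta|)=(5,1)$. ∎

## References

- [Ah] L. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. 43 (1938).
- [BC] O. Baues, V. Cortés, *Proper affine hyperspheres which fiber over projective special Kähler manifolds*, Asian J. Math. 7 (2003).
- [BM] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991).
- [Co] K. Corlette, *Flat G-bundles with canonical metrics*, J. Differential Geom. 28 (1988).
- [DP] M. Dunajski, P. Plansangkate, *Strominger–Yau–Zaslow geometry, affine spheres and Painlevé III*, arXiv:0809.3015.
- [HOP] S. Heller, C. Ouyang, F. Pedit, *Higgs bundles and SYZ geometry*, arXiv:2203.04224.
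- [La] S. Lawton, *Generators, relations and symmetries in pairs of 3×3 unimodular matrices*, arXiv:math/0601132.
- [LM] J. Loftin, I. McIntosh, *Cubic differentials in the differential geometry of surfaces*, arXiv:1310.5120.
- [LYZ] J. Loftin, S.-T. Yau, E. Zaslow, *Affine manifolds, SYZ geometry and the "Y" vertex*, J. Differential Geom. 71 (2005), 129–158, and erratum.
- [On] E. Onofri, *On the positivity of the effective action in a theory of random surfaces*, Comm. Math. Phys. 86 (1982).
- [Si] C. Simpson, *Harmonic bundles on noncompact curves*, J. Amer. Math. Soc. 3 (1990).
- [Tr] M. Troyanov, *Prescribing curvature on compact surfaces with conical singularities*, Trans. Amer. Math. Soc. 324 (1991).
- [Uh] K. Uhlenbeck, *Harmonic maps into Lie groups (classical solutions of the chiral model)*, J. Differential Geom. 30 (1989).
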